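\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Out}{Out}

\title{Universally knotted contractible Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yasui asked whether there is one compact $4$-manifold which has exotically knotted copies in every smooth $4$-manifold. We show that there is, and that it can be taken contractible and Stein, with infinitely many such copies. The examples are made by tubing a cork to a shrunken version of its complement.
\end{abstract}

\maketitle

\section{Introduction}
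Two diffeomorphic compact submanifolds of a smooth $4$-manifold $Z$ are called {\it exotically knotted} if they are ambient isotopic topologically but not smoothly. They are called {\it exotically embedded} if some homeomorphism of $Z$ carries one to the other but no diffeomorphism does. The {\it exterior} of a codimension zero submanifold $C\subset \inter Z$ is $Z-\inter C$. Our manifolds are smooth and connected unless the context shows otherwise. The ambient manifold $Z$ may be non-compact or non-orientable, and it may have boundary.

\vspace{.05in}

By the disk theorem, the $4$-ball is never exotically knotted. Akbulut and Yasui constructed knotted embeddings of corks in particular $4$-manifolds \cite{AY1}, and then many exotically embedded codimension zero submanifolds \cite{AY2}. Konno, Mukherjee and Taniguchi \cite{KMT} found exotic pairs of hypersurfaces with diffeomorphic complements in a small closed $4$-manifold, which stay exotic under connected sums with $S^2\times S^2$. Recently Yasui proved that every compact $4$-manifold $Z$ contains infinitely many exotically knotted codimension zero submanifolds \cite[Corollary 1.13]{Y}. Their diffeomorphism type depends on $Z$. In codimension one he found single $3$-manifolds which work for every $Z$ \cite[Corollary 1.16]{Y}. He then asked, for $n=2$ and $n=4$, whether there is one $n$-manifold with a pair of exotically knotted (or exotically embedded) copies in every $4$-manifold \cite[Question 1.18]{Y}, and noted that this is open even for closed simply connected ambient manifolds. Boundaries are required to be connected in \cite{Y}, so bicollars of hypersurfaces do not count.

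Here we answer the case $n=4$. We do not treat the case $n=2$. The difficulty is that the exterior of a fixed submanifold contains an essentially arbitrary $4$-manifold, for instance many copies of $S^2\times S^2$, so one cannot expect gauge theory to distinguish the exteriors. In our examples the exteriors are in fact diffeomorphic, and we use only their fundamental groups.

\vspace{.1in}

We call a compact oriented $4$-manifold $C$ with connected boundary {\it universally knotted} if there are submanifolds $C_1,C_2,\dots$ of $\inter B^4$, each orientation-preservingly diffeomorphic to $C$, such that the following hold for every $4$-manifold $Z$, every smooth embedding $B^4\subset \inter Z$, and all $i\neq j$:\\
$(\textnormal{i})$ $C_i$ and $C_j$ are topologically ambient isotopic in $Z$;\\
$(\textnormal{ii})$ No diffeomorphism of $Z$ carries $C_i$ to $C_j$;\\
$(\textnormal{iii})$ The exteriors of $C_i$ and $C_j$ in $Z$ are diffeomorphic.\\
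Such submanifolds are both exotically knotted and exotically embedded, and they remain so after any connected sum on the ambient manifold.

\begin{theorem}\label{th:main}
There exists a universally knotted compact contractible Stein $4$-manifold.
\end{theorem}

A universally knotted manifold has to embed in $\mathbf{R}^4$. Up to homotopy type, this is the only restriction.

\begin{theorem}\label{th:all}
Let $X\subset \mathbf{R}^4$ be a compact $4$-manifold with connected boundary. Then $X$ is homotopy equivalent to a universally knotted $4$-manifold $C$. If $X$ has a handle decomposition without $3$- and $4$-handles, then $C$ can be chosen to be Stein.
\end{theorem}

Every finite $2$-complex is homotopy equivalent to a $2$-dimensional polyhedron in $\mathbf{R}^4$ (Stallings; see \cite{DR}). Hence there are Stein examples with any finitely presented fundamental group, and simply connected Stein examples with any second Betti number. The contractible example also has the following consequences.

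\begin{corollary}\label{cor:hyp}
There exists a homology $3$-sphere which has, in every $4$-manifold, infinitely many separating copies with the following properties:\\
$(\textnormal{i})$ They are pairwise exotically knotted and exotically embedded;\\
$(\textnormal{ii})$ The diffeomorphism types of the two complementary regions are the same for all the copies.
\end{corollary}

\begin{corollary}\label{cor:psc}
There exist infinitely many compact contractible strictly pseudoconvex domains in $\mathbf{C}^2$ which are pairwise exotically knotted and have diffeomorphic exteriors.
\end{corollary}

The proof starts from the twisted doubles of Gompf's infinite order cork \cite{G3}, all of which are $S^4$. We shrink one half of the double until its boundary is hyperbolic, and join it to the other half by a tube. The fundamental group of the exterior then ties the two summands of the boundary together, so that the rigidity of the hyperbolic summand fixes the parametrization of the other one. Contractible manifolds in $S^4$ with non-simply connected exteriors were studied by Lickorish \cite{Lic}. The idea of removing boundary symmetries with an invertible cobordism comes from Ruberman \cite{R} and Akbulut--Ruberman \cite{AR}.

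\section{Corks and Stein handlebodies}\label{sec:cork}
This section collects the known results that we use. We write $\overline{X}$ for $X$ with its orientation reversed, and $I=[0,1]$. A {\it $2$-handlebody} is a compact oriented $4$-manifold built from handles of index at most two.

\begin{definition}
Let $P$ be a compact contractible $4$-manifold, and let $f$ be an orientation preserving diffeomorphism of $\partial P$. The pair $(P,f)$ is an {\it infinite order cork} if $f^k$ extends to a diffeomorphism of $P$ only for $k=0$. Its {\it twisted doubles} are the closed manifolds $P\cup_{f^k}\overline{P}$. By Freedman's theorem \cite{F}, every $f^k$ extends to a homeomorphism of $P$.
\end{definition}

\begin{definition}\label{def:P}
Let $R$ be the exterior of the figure-eight knot, and put $T=\partial R$. Let $r$ be the diffeomorphism of $R$, supported in a collar of $T$, which rotates the parallel tori once around in the longitudinal direction as one crosses the collar. From now on, $P$ denotes the $2$-handlebody obtained from $I\times R$ by attaching a $2$-handle along a meridian in $\{\frac12\}\times T$, with framing $-1$ relative to the framing given by $T$. We put $Y=\partial P$, and let $f:Y\to Y$ be $r$ on $\{0\}\times R$ and the identity elsewhere. The manifold $P$ is $C(1,1;-1)$ in the notation of \cite{G3}.
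\end{definition}

\begin{theorem}\label{th:cork}
$(1)$ \textnormal{(Gompf \cite{G3})} $(P,f)$ is an infinite order cork.\\
$(2)$ \textnormal{(Teng \cite{Te})} $P$ admits a Stein structure.\\
$(3)$ \textnormal{(Naylor--Schwartz \cite{NS})} Every twisted double of $(P,f)$ is diffeomorphic to $S^4$.\\
$(4)$ $Y$ is irreducible and contains an incompressible torus.
\end{theorem}

We orient $P$ by its Stein structure. For the reader's convenience we recall why (3) and (4) hold. The twisted double of $I\times R$ is the union of $T\times D^2$ and the mapping torus of $r^k$. Removing a neighborhood of a meridian in $T\times\{0\}$ leaves the exterior of a roll spin of the figure-eight knot \cite{Lit}. Doubling the $2$-handle fills this exterior with $S^2\times D^2$, so we get $S^4$ or the Gluck twist on that $2$-knot. The main theorem of \cite{NS} says that the Gluck twist on any twist-roll spin of a knot with unknotting number one is $S^4$. This gives (3). For (4), surgery with framing $-1$ on a curve in $T$ amounts to regluing along $T$ by a Dehn twist. Thus $Y$ is a union of two copies of $R$ along their boundaries.

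\begin{theorem}[Eliashberg \cite{E}; see also \cite{G1}]\label{th:E}
Boundary sums of compact Stein $4$-manifolds are Stein. A compact Stein $4$-manifold remains Stein when one attaches orientable $1$-handles, or $2$-handles along a Legendrian link with each framing smaller than the contact framing.
\end{theorem}

We will use one specific Legendrian knot, the {\it Mazur pattern} $a$ in the solid torus $J^1(S^1)$ (see \cite{AM1}, \cite{CFHH}). It has winding number one. Suppose that $J^1(S^1)$ is smoothly embedded in $S^3$ as an unknotted solid torus, with the $1$-jets of the constant functions as Seifert longitudes. Then $a$ is an unknot, and its contact framing is $+2$.

\begin{theorem}\label{th:3d}
Let $Y_1$ and $Y_2$ be closed orientable irreducible $3$-manifolds other than $S^3$.\\
$(1)$ Up to isotopy, $Y_1\#Y_2$ contains exactly one $2$-sphere which does not bound a ball.\\
$(2)$ \textnormal{(Waldhausen \cite{W}, Gabai--Meyerhoff--Thurston \cite{GMT})} If $Y_1$ is Haken or hyperbolic, then a diffeomorphism of $Y_1$ which induces an inner automorphism of $\pi_1(Y_1)$ is isotopic to the identity.\\
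$(3)$ \textnormal{(Mostow rigidity)} If $Y_1$ is hyperbolic, then $\Out(\pi_1(Y_1))$ is finite.
\end{theorem}

Part (1) is the usual innermost disk argument: in a once-punctured irreducible $3$-manifold, every properly embedded disk is boundary parallel, and every sphere either bounds a ball or is boundary parallel.

\section{Proofs}
\subsection{Shrinking $4$-manifolds}
We first show how to shrink a $4$-manifold inside itself so that it becomes Stein and has hyperbolic boundary, with control on the fundamental group of the part removed.

\begin{definition}
A cobordism $V$ from $Y_0$ to $Y_1$, both connected, is {\it simple} if $\pi_1(Y_0)\to\pi_1(V)$ is an isomorphism and $\pi_1(Y_1)\to\pi_1(V)$ is onto. Let $X$ be a compact oriented $4$-manifold with non-empty connected boundary. A {\it shrinking} of $X$ is a compact $4$-manifold $X'\subset\inter X$, homotopy equivalent to $X$, such that $X-\inter X'$ is a simple cobordism from $\partial X$ to $\partial X'$. We give $X'$ the induced orientation.
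\end{definition}

\begin{lemma}\label{lem:vk}
Let $W$ be a $4$-manifold with a boundary component $Y_0$, and let $V$ be a simple cobordism from $Y_0$ to $Y_1$. Then $\pi_1(W)\to\pi_1(W\cup V)$ is an isomorphism, and the images of $\pi_1(Y_0)$ and $\pi_1(Y_1)$ in this group are conjugate. In particular, a shrinking of a shrinking is a shrinking.
\end{lemma}
\begin{proof}
The first claim is van Kampen's theorem. Up to a change of base point, both images equal the image of $\pi_1(V)$.
\end{proof}

The next lemma uses the move of Akbulut--Matveyev \cite{AM2}, in the form of the $W^+$-modification of Akbulut--Yasui \cite{AY2}. We include the argument because we need the fundamental group of the complement.

\begin{lemma}\label{lem:stein}
Every $2$-handlebody $X$ has a shrinking which is Stein.
\end{lemma}
\begin{proof}
Let $H$ be the union of the $0$- and $1$-handles of $X$, with its standard Stein structure. Make the attaching link of the $2$-handles Legendrian in $\partial H$. The {\it defect} of a component is its attaching framing minus its contact framing. By Theorem~\ref{th:E}, $X$ is Stein if all defects are negative. Given a component $L$, we construct a shrinking $X'$ in which the defect of $L$ drops by one, the other defects are unchanged, and there is one new $2$-handle, of defect $-2$. Repeating this step finitely many times proves the lemma.

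Identify a neighborhood of a Legendrian representative of $S^1\times\{pt\}$ in $\partial(S^1\times B^3)$ with a neighborhood of the zero section in $J^1(S^1)$. Place the Mazur pattern $a$ in a thinner solid torus $U_0$ around the zero section. Let $\lambda$ and $\mu$ be the $1$-jets of two constants, where $\lambda$ lies outside $U_0$, and $\mu$ lies outside a larger concentric solid torus $U\supset U_0\cup\lambda$. Give $\lambda$ and $\mu$ their contact framings, and give $a$ its contact framing minus two. A $2$-handle along $\mu$ turns $S^1\times B^3$ into $B^4$. In the new boundary $S^3$, the solid torus $U$ is unknotted and the $1$-jets of constants are Seifert longitudes. So in this $S^3$, the curve $\lambda$ bounds a disk $\Delta$ which leaves $U$ radially and misses $U_0$, and $\lambda\cup a$ is a $0$-framed unlink. The belt circle $b$ of the handle along $\mu$ is isotopic, outside $\inter U$, to a meridian of $U$.

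Now form $H\natural(S^1\times B^3)$ at a point of $L$ and a point of $\lambda$. Let $X'$ be obtained from it by attaching $2$-handles along the Legendrian connected sum $L\#\lambda$ with the sum of the two framings, along $a$, and along the other components of the original link. The contact framing of a Legendrian connected sum exceeds the sum of the contact framings by one \cite{EH}, so the defects are as claimed. Since $a$ is homotopic to $S^1\times\{pt\}$, its handle cancels the new $1$-handle up to homotopy. Thus $X'$ is homotopy equivalent to $X$.

Attaching a $2$-handle to $X'$ along $\mu$ gives $X\natural(S^2\times D^2)$, where the last summand comes from $a$. A $3$-handle cancels this summand. After adding a collar, we obtain an embedding $X'\subset\inter X$ such that $V=X-\inter X'$ is built on $\partial X'$ from a $2$-handle and a $3$-handle. Hence $\pi_1(\partial X')\to\pi_1(V)$ is onto.

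Seen from $\partial X$, the cobordism $V$ consists of a $1$-handle and a $2$-handle attached along $b\subset\partial X\#(S^1\times S^2)$. The sphere of this connected sum is the boundary of a regular neighborhood of $\Delta$. The curve $b$ is the band sum of a meridian of $U_0$ and a small meridian of $\lambda$, along a radial arc which meets this sphere once. The first meridian lies in the summand $S^1\times S^2$ and links $a$ once, so it represents a generator $t$ of $\pi_1(S^1\times S^2)$. The second represents some $m\in\pi_1(\partial X)$. Therefore
\begin{equation*}
\pi_1(V)=\bigl(\pi_1(\partial X)*\langle t\rangle\bigr)/\langle\!\langle tm\rangle\!\rangle ,
\end{equation*}
and $\pi_1(\partial X)\to\pi_1(V)$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:hyp}
Every compact oriented $4$-manifold $X$ with non-empty connected boundary has a shrinking $X'$ with hyperbolic boundary. If $X$ is Stein, then $X'$ can be chosen to be Stein.
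\end{lemma}
\begin{proof}
Attach a $1$-handle to $X$. By Myers' theorem \cite{M} and Thurston's hyperbolization theorem \cite{Th}, every loop in a closed orientable $3$-manifold is homotopic to a knot with hyperbolic complement. Choose such a knot $J\subset\partial X\#(S^1\times S^2)$ homotopic to $S^1\times\{pt\}$. Attach a $2$-handle along $J$, and write the result as $X'=X\cup V$. If the framing is sufficiently negative, then $\partial X'$ is hyperbolic by the hyperbolic Dehn surgery theorem \cite{Th}, and $X'$ is Stein whenever $X$ is, by Theorem~\ref{th:E}.

The two new handles cancel up to homotopy. So $X'$ is homotopy equivalent to $X$, and $\pi_1(\partial X)\to\pi_1(V)$ is an isomorphism. Seen from $\partial X'$, the handles of $V$ have indices two and three. Thus $V$ is a simple cobordism from $\partial X$ to $\partial X'$.

It remains to embed $X'$ in $X$. The $5$-manifold $V\times I$ is built on $\partial X\times I$ from a $1$-handle and a $2$-handle. The attaching circle of the $2$-handle is homotopic to $S^1\times\{pt\}$ in the $4$-manifold $(\partial X\times I)\#(S^1\times S^3)$, and hence is isotopic to it. So these handles cancel, and the double $V\cup_{\partial X'}\overline{V}$ is diffeomorphic to $\partial X\times I$. It follows that $X'\cup\overline{V}$ is orientation-preservingly diffeomorphic to $X$. This exhibits $X'$ as a shrinking of $X$, with complement $\overline{V}$.
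\end{proof}

Put $D=\overline{P}$, and identify $\partial D$ with $Y$.

\begin{proposition}\label{prop:Q}
Let $X$ be as in Theorem~\ref{th:all}. There are a compact $4$-manifold $Q\subset\inter D$ and a properly embedded arc $\alpha$ in $W=D-\inter Q$, running from $Y$ to $N=\partial Q$, with the following properties.\\
$(1)$ $Q$ is homotopy equivalent to $X$, and $Q$ is Stein if $X$ is a $2$-handlebody.\\
$(2)$ $N$ is connected and hyperbolic.\\
$(3)$ Let $\iota:\pi_1(Y)\to\pi_1(W)$ and $\rho:\pi_1(N)\to\pi_1(W)$ be induced by the inclusions, with base points joined along $\alpha$. Then $\iota$ has a left inverse, and the image of $\iota$ is contained in the image of $\rho$.
\end{proposition}
\begin{proof}
Write $D$ as the union of a collar $Y\times I$ and a smaller copy $D_0$ of itself. Place $X$ in a ball inside the collar. The complement of $X$ is connected because $\partial X$ is, so we can join $X$ to $D_0$ by a tube. We get a submanifold $Q_0\cong D\natural X$, which is homotopy equivalent to $X$. Removing a neighborhood of an arc from a $4$-manifold does not change its fundamental group. Hence
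\begin{equation*}
\pi_1(D-\inter Q_0)\cong\pi_1(Y)*\pi_1(S^4-X).
\end{equation*}
The group $\pi_1(\partial D)$ maps isomorphically to the first free factor, which is a retract. Since $\partial Q_0=\partial D_0\#\partial X$, the image of $\pi_1(\partial Q_0)$ contains a conjugate of this factor.

If $X$ is a $2$-handlebody, then so is $Q_0$, and we first shrink it by Lemma~\ref{lem:stein}. In either case we then shrink by Lemma~\ref{lem:hyp}, and call the result $Q$. It satisfies (1) and (2). By Lemma~\ref{lem:vk}, $\iota$ has a left inverse, and its image lies in a conjugate of the image of $\pi_1(N)$. A suitable choice of path from $Y$ to $N$ removes the conjugation. We take $\alpha$ to be an embedded arc homotopic to this path.
\end{proof}

\subsection{Tubing corks}
We now build the submanifolds. Fix $X$, and fix $Q$, $W$, $N$ and $\alpha$ as in Proposition~\ref{prop:Q}.

\begin{definition}\label{def:C}
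Let $A=D^3\times I$ be a tubular neighborhood of $\alpha$ in $W$, and let $E$ be the closure of $W-A$. For $k\in\mathbf{Z}$, let $P_k$ be a copy of $P$ attached to $D$ by $f^k$. Put
\begin{equation*}
S_k=P_k\cup D,\qquad C_k=P_k\cup A\cup Q\subset S_k .
\end{equation*}
The exterior of $C_k$ in $S_k$ is $E$ for every $k$. So all the $C_k$ have the same boundary
\begin{equation*}
M=\partial E=Y^\circ\cup(S^2\times I)\cup N^\circ ,
\end{equation*}
where $Y^\circ$ and $N^\circ$ are $Y$ and $N$ with an open ball removed. Let $K$ be the kernel of $\pi_1(M)\to\pi_1(E)$.
\end{definition}

Since $\pi_1(E)\cong\pi_1(W)$, the group $K$ is the kernel of the homomorphism
\begin{equation*}
\pi_1(M)=\pi_1(Y)*\pi_1(N)\longrightarrow\pi_1(W)
\end{equation*}
given by $\iota$ and $\rho$ on the two factors.

Fix a smooth $4$-ball $B_0\subset\inter E$. By Theorem~\ref{th:cork}(3) and the disk theorem, there are orientation preserving diffeomorphisms $S_k\to S^4$ which all agree near $B_0$ and carry $B_0$ to a hemisphere. They identify each $S_k-\inter B_0$ with $B^4$. In this way we regard every $C_k$ as a submanifold of $\inter B^4$.

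\begin{lemma}\label{lem:basic}
Let $B^4\subset\inter Z$ be any smooth embedding into a $4$-manifold.\\
$(1)$ Each $C_k$ is orientation-preservingly diffeomorphic to $P\natural Q$. This manifold is homotopy equivalent to $X$, and it is Stein if $X$ is a $2$-handlebody.\\
$(2)$ The $C_k$ are topologically ambient isotopic in $Z$, and their exteriors are diffeomorphic.\\
$(3)$ The kernel of $\pi_1(M)\to\pi_1(Z-\inter C_k)$ is $K$.
\end{lemma}
\begin{proof}
(1) The tube $A$ is a $1$-handle joining $P_k$ to $Q$. The rest follows from Proposition~\ref{prop:Q}(1) and Theorems~\ref{th:cork} and~\ref{th:E}.

(2) Since $f^{k-l}$ extends to a homeomorphism of $P$, the identity of $D$ extends to a homeomorphism $S_k\to S_l$. This gives a homeomorphism of $B^4$ which is the identity near $\partial B^4$, carries $C_k$ to $C_l$, and is a diffeomorphism between their exteriors. By the Alexander trick it is isotopic to the identity rel $\partial B^4$. Extend the homeomorphism and the isotopy to $Z$ by the identity.

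(3) The exterior is $E\#Z$, and $\pi_1(E)$ injects into $\pi_1(E)*\pi_1(Z)$.
\end{proof}

\begin{definition}
Write $k\sim l$ if there is a diffeomorphism $\varphi:C_k\to C_l$, not necessarily orientation preserving, whose restriction to $M$ carries the normal subgroup $K$ onto itself.
\end{definition}

This is an equivalence relation on $\mathbf{Z}$, and it makes no reference to an ambient manifold. The following theorem is the main step.

\begin{theorem}\label{th:finite}
Each equivalence class of $\sim$ has at most $\lvert\Out(\pi_1(N))\rvert$ elements. In particular, there are infinitely many classes.
\end{theorem}
\begin{proof}
(i) {\it Splitting the boundary map.} Let $\varphi:C_k\to C_l$ be a diffeomorphism preserving $K$. The manifolds $Y$ and $N$ are irreducible, and they are not homeomorphic, since $Y$ contains an incompressible torus and $N$ is hyperbolic. By Theorem~\ref{th:3d}(1), we can therefore isotope $\varphi$ so that it preserves each of $Y^\circ$, $S^2\times I$ and $N^\circ$. We can also arrange that it is $u\times\mathrm{id}$ on $S^2\times I$, where $u$ is the identity or a fixed reflection. We call such a $\varphi$ {\it normalized}. Inverses and compositions of normalized diffeomorphisms are normalized.

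For a normalized $\varphi$, extending over the missing balls by $u$ gives diffeomorphisms $g:Y\to Y$ and $h:N\to N$. Take the base point of $M$ in $S^2\times I$, on the fixed set of the reflection. Then $\varphi$ acts on the two factors of $\pi_1(Y)*\pi_1(N)$ by $g_*$ and $h_*$.

Suppose that the class of some $j$ has more than $\lvert\Out(\pi_1(N))\rvert$ elements. This number is finite by Theorem~\ref{th:3d}(3). For each $k\sim j$, choose a normalized $\varphi_k:C_j\to C_k$ preserving $K$. For some $k\neq l$, the maps $\varphi_k$ and $\varphi_l$ give the same element of $\Out(\pi_1(N))$. Then $\varphi=\varphi_l\varphi_k^{-1}:C_k\to C_l$ is normalized, it preserves $K$, and its $h_*$ is conjugation by some $v\in\pi_1(N)$. We derive a contradiction from this $\varphi$.

\vspace{.05in}

(ii) {\it Both $g$ and $h$ are isotopic to the identity.} Let $y\in\pi_1(Y)$. By Proposition~\ref{prop:Q}(3), there is $n\in\pi_1(N)$ with $\iota(y)=\rho(n)$. So $yn^{-1}\in K$, and hence $g_*(y)h_*(n)^{-1}\in K$. This says that
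\begin{equation*}
\iota(g_*(y))=\rho(vnv^{-1})=\rho(v)\,\iota(y)\,\rho(v)^{-1}.
\end{equation*}
Let $s$ be a left inverse of $\iota$, and put $w=s(\rho(v))$. Applying $s$ gives $g_*(y)=wyw^{-1}$ for all $y$. Thus $g_*$ is inner, as is $h_*$. Since $Y$ is Haken and $N$ is hyperbolic, Theorem~\ref{th:3d}(2) proves the claim.

\vspace{.05in}

(iii) {\it Removing $Q$.} Attach a second copy of $A=D^3\times I$ to $C_k$, as a $3$-handle along $S^2\times I\subset M$. The two copies of $A$ form $S^3\times I$, so the result is the interior connected sum $P_k\#Q$, with boundary $Y\sqcup N$. Do the same to $C_l$. The map $\varphi$ extends over the $3$-handle by $u\times\mathrm{id}$. We obtain a diffeomorphism
\begin{equation*}
P_k\#Q\longrightarrow P_l\#Q
\end{equation*}
which restricts to $g$ on $Y$ and to $h$ on $N$. By (ii), we can change it in a collar so that it is the identity on $Y\sqcup N$.

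Now glue $S_0-\inter Q$ to both sides along $N$, and extend the diffeomorphism by the identity. Since $S_0\cong S^4$, we get a diffeomorphism $P_k\#S^4\to P_l\#S^4$, and hence a diffeomorphism $P_k\to P_l$, which is the identity on $Y=\partial D$. By the definition of $P_k$ and $P_l$, this means that $f^{k-l}$ extends to a diffeomorphism of $P$. As $k\neq l$, this contradicts Theorem~\ref{th:cork}(1).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:all}]
Put $C=P\natural Q$, and choose one integer from each equivalence class of $\sim$. By Theorem~\ref{th:finite}, this gives infinitely many submanifolds $C_k\subset\inter B^4$. Let $B^4\subset\inter Z$ be any smooth embedding. Lemma~\ref{lem:basic}(2) gives properties (i) and (iii) in the definition of a universally knotted manifold. If a diffeomorphism of $Z$ carries $C_k$ to $C_l$, then it also carries exterior to exterior, so its restriction to $M$ preserves $K$ by Lemma~\ref{lem:basic}(3). Hence $k\sim l$, which gives property (ii). Together with Lemma~\ref{lem:basic}(1), this proves Theorem~\ref{th:all}. Theorem~\ref{th:main} is the case $X=B^4$.
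\end{proof}

\begin{remark}
Theorem~\ref{th:cork}(2) and Lemma~\ref{lem:stein} are used only to make $C$ Stein. The existence of a contractible universally knotted $4$-manifold, and so the answer to Yasui's question, does not depend on them.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Take the boundaries of the submanifolds $C_i$ given by Theorem~\ref{th:main}. They are copies of one homology sphere, and they are topologically ambient isotopic. The two regions bounded by $\partial C_i$ are diffeomorphic to $C$ and to $E\#Z$. The first is contractible. The second is not, since $\pi_1(Y)$ injects into $\pi_1(E)$. So a diffeomorphism of $Z$ carrying $\partial C_i$ to $\partial C_j$ carries $C_i$ to $C_j$, and then $i=j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:psc}]
Take the submanifolds $C_i$ of Theorem~\ref{th:main} in $B^4\subset\mathbf{C}^2$. By a theorem of Gompf \cite{G2}, a compact codimension zero submanifold of a complex surface is smoothly ambient isotopic to a Stein domain with strictly pseudoconvex boundary, provided that its induced almost complex structure is homotopic to the structure of a Stein domain. This holds for $C_i$, because any two almost complex structures inducing the same orientation on a contractible $4$-manifold are homotopic. Smooth ambient isotopies do not affect properties (i)--(iii).
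\end{proof}

\end{document}
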